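\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\proj}[1]{\lvert #1\rangle\!\langle #1\rvert}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\imeas}{\mathbf{IM}}
\newcommand{\dio}{\mathbf{DIO}}
\newcommand{\pptm}{\mathbf{PPTM}}
\newcommand{\net}{\mathbf{Net}}
\newcommand{\Cam}{C_{\mathrm{am}}}
\newcommand{\Cpr}{C_{\mathrm{pr}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bj}{\mathbf{j}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

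\title{Optimal rates for converting measurement-coherence\\ into measurement-entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum channel that detects coherence can be combined with operations that do not detect it to build an entangled measurement. Kim and Lee showed that one use of the channel, with unital pre-processing, yields at best exactly its measurement-cohering power. Here we remove both restrictions and determine the optimal conversion rate over all adaptive detection-incoherent networks. The rate is an additive quantity, the amortized measurement-cohering power, whose definition involves a single use of the channel. Parallel protocols attain it, and they produce genuine multipartite entanglement for any number of parties. The rate strictly exceeds the measurement-cohering power for almost every channel, and their ratio is unbounded already for qubit unitaries. We also determine the optimal rate for producing nearly perfect Bell or GHZ measurements, with an exponential strong converse, and we extend the single-use conversion identity to every divergence that obeys data processing.
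\end{abstract}

\section{Introduction}
Coherence and entanglement are closely related quantum resources. A CNOT gate turns the coherence of a state~\cite{BCP14} into an equal amount of entanglement, and no incoherent operation does better~\cite{Streltsov15}. This correspondence has been extended to R\'enyi measures~\cite{ZHC17}, to multipartite entanglement~\cite{Regula18,Ren20}, and to the ability of channels to create coherent and entangled states~\cite{TSP20}.

Coherence must also be detected in order to be useful. Theurer, Egloff, Zhang and Plenio~\cite{TEZP19} formulated the corresponding resource theory. Its free channels are the detection-incoherent operations ($\dio$), and a resource channel may be inserted into any circuit made of them. Optimizing over such pre-processing has been related to advantages in interferometry~\cite{MTP21}. Recently, Ahnefeld, Theurer and Plenio~\cite{ATP26} compared free networks with larger classes of free supermaps. They solved one-shot channel distillation and dilution in the parallel setting, and dilution in the adaptive setting.

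The link between coherence detection and entangled measurements is due to Kim and Lee~\cite{KL22,KL24}. The main result of Ref.~\cite{KL24} (Theorems~3 and~4 there) is
\begin{equation}\label{eq:KL}
 \max_{\cK\in\dio,\ \text{unital }\cL\in\dio} E(\Delta\circ\cK\circ\cE\circ\cL)=C(\cE),
\end{equation}
where $C$ is the measurement-cohering power, $E$ is the measurement-entangling power, and $\Delta$ is the dephasing channel. An inverse CNOT gate attains the maximum.

Equation~\eqref{eq:KL} covers only a part of the free operations. The channel is used once, and the pre-processing must be unital, which excludes even resetting an ancilla. These restrictions change the answer. A single non-unital pre-processing can extract arbitrarily much measurement-entanglement from a channel with arbitrarily small $C$, as we show below. Thus Eq.~\eqref{eq:KL} leaves open how much measurement-entanglement a channel can supply.

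In this work, we answer this question for every finite-dimensional channel, using the same entanglement measure. The optimal yield per use, over all adaptive $\dio$ networks, equals an additive monotone $\Cam(\cE)$ that needs no regularization. The yield is the same for every number of parties, and $\Cam(\cE)>C(\cE)$ for almost every channel. The upper bound uses amortization, a method known from entangling capacities~\cite{BHLS03} and from the generation of state-coherence~\cite{BenDana17,Diaz18}. In those problems the amortized rate is attained by reinvesting part of the output. That approach is unavailable here, because the protocol has no access to the reference system that holds the coherence. Our main tool is instead a construction that turns a random classical code into an exactly detection-incoherent channel.

We then require the output to be a nearly perfect Bell or GHZ measurement. The optimal rate for this task is a second quantity $\Cpr(\cE)$, which has the form of a wiretap capacity. Finally, we show that the single-use conversion identity holds for every divergence and every number of parties, and that its worst-case version needs no unitality assumption.

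\section{Measurement-resources and free networks}
All systems are finite-dimensional and logarithms are binary. Each system has a fixed incoherent basis $\{\ket{i}\}$, and composite systems have the product basis. We often omit identity channels. A measurement $\cM=\{M_x\}$ is identified with the channel $\rho\mapsto\sum_x\tr(M_x\rho)\proj{x}$. In particular, the incoherent basis measurement $\cI$ is the dephasing channel $\Delta$. The set $\imeas$ of incoherent measurements consists of those with diagonal elements.

A channel $\cK$ is in $\dio$ if $\Delta\circ\cK=\Delta\circ\cK\circ\Delta$, or equivalently if every $\cK^\dag(\proj{y})$ is diagonal. This class is closed under composition and tensor products. It contains basis permutations, incoherent measurements, partial traces and state preparations.

For $Y\ge0$, let $S(Y)=-\tr Y\log Y$ and $c(Y)=S(\Delta(Y))-S(Y)$. On states, $c$ is the relative entropy of coherence. It is convex and homogeneous of degree one, and hence subadditive. Let $\Phi$ be the maximally entangled state $d^{-1/2}\sum_i\ket{ii}$ of a reference system $R$ and a $d$-dimensional input. Following Refs.~\cite{KL22,KL24}, we use
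\begin{align}
 D_m(\cM\Vert\cN)&=\frac1d\sum_xD(M_x\Vert N_x)=D\big(\cM(\Phi)\Vert\cN(\Phi)\big),\\
 C_m(\cM)&=\min_{\cM'\in\imeas}D_m(\cM\Vert\cM')=\frac1d\sum_xc(M_x),
\end{align}
where $D$ is the quantum relative entropy. A channel $\cE$ from $A$ to $B$ defines the measurement $\cM_\cE=\cI_B\circ\cE$ with elements $M_x=\cE^\dag(\proj{x})$. Its measurement-cohering power is $C(\cE)=C_m(\cM_\cE)$~\cite[Theorem~2]{KL24}.

Fix a number $k\ge2$ of parties $A_1,\dots,A_k$. A PPT mixture~\cite{JMG11} is a sum of positive operators, each of which has a positive partial transpose across some bipartition of the parties. Let $\pptm$ be the set of measurements whose elements are PPT mixtures. Throughout, $\mathbf F$ is any class of measurements with $\imeas\subseteq\mathbf F\subseteq\pptm$, and
\begin{equation}
 E_m(\cN)=\inf_{\cF\in\mathbf F}D_m(\cN\Vert\cF).
\end{equation}
If $k=2$ and $\mathbf F$ is the closure of the LOCC measurements, then $E_m(\cN)$ equals the measurement-entangling power $E(\cN)$ in Eq.~\eqref{eq:KL}~\cite[Theorem~6]{KL24}. If $\mathbf F$ consists of the measurements with biseparable elements, then $E_m$ quantifies genuine multipartite entanglement. Our results hold for every choice of $\mathbf F$.

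Let $\net_n(\cE)$ be the set of measurements on $A_1\cdots A_k$ of the form
\begin{equation}\label{eq:net}
 \cN=\Delta\circ\cK_n\circ(\cE\otimes\id)\circ\cK_{n-1}\circ\cdots\circ\cK_1\circ(\cE\otimes\id)\circ\cK_0,
 \qquad \cK_t\in\dio .
\end{equation}
The input, the output and the quantum memories have arbitrary finite dimensions. These are the free networks of Refs.~\cite{TEZP19,ATP26}, and they include parallel and adaptive protocols. As with the CNOT gate in Eq.~\eqref{eq:KL}, the free channels may act jointly on all parties.

We also need the $k$-party CNOT construction. For $\bj=(j_2,\dots,j_k)\in\mathbb Z_d^{k-1}$, define the isometry $V_\bj\ket{i}=\ket{i,i\oplus j_2,\dots,i\oplus j_k}$, where $\oplus$ is addition modulo $d$. A measurement $\cM$ on $\mathbb C^d$ gives the $k$-party measurement
\begin{equation}\label{eq:lift}
 \widetilde\cM=\{V_\bj M_xV_\bj^\dag\}_{x,\bj}=(\cM\otimes\cI)\circ\mathcal U_{\mathrm{CNOT}}^\dag ,
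\end{equation}
where $U_{\mathrm{CNOT}}\ket{i,\bj}=V_\bj\ket{i}$ is a basis permutation. We call $\widetilde\cM$ the CNOT lift of $\cM$.

\section{Amortized and private powers of quantum dynamics}
Measuring one half of a state $\omega_{RA}$ leaves the other half with the average coherence
\begin{equation}
 \Gamma(\cM|\omega)=\sum_xc\big(\tr_A[M_x\,\omega_{RA}]\big),
\end{equation}
a quantity familiar from assisted coherence distillation~\cite{Chitambar16}. Since $c(Y^T)=c(Y)$, we have $C_m(\cM)=\Gamma(\cM|\Phi)$. We define the \emph{amortized measurement-cohering power} as the largest advantage of $\cM_\cE$ over the incoherent basis measurement:
\begin{equation}\label{eq:Cam}
 \Cam(\cE)=\sup_{\omega_{RA}}\big\{\Gamma(\cM_\cE|\omega)-\Gamma(\cI_A|\omega)\big\}.
\end{equation}
The supremum runs over all states, with $R$ of any finite dimension. The choice $\omega=\Phi$ gives $C(\cE)$.

The second quantity compares the information that the same two measurements extract from an ensemble $\{p_u,\rho_u\}$ on $A$. Let $U$ be the label, $X$ the outcome of $\cM_\cE$, and $Z$ the outcome of $\cI_A$. We define the \emph{private measurement-cohering power} as
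\begin{equation}\label{eq:Cpr}
 \Cpr(\cE)=\max_{\{p_u,\rho_u\}}\big\{I(U\!:\!X)-I(U\!:\!Z)\big\}.
\end{equation}
The objective equals $g(\sum_up_u\rho_u)-\sum_up_ug(\rho_u)$ with $g(\rho)=S(\cM_\cE(\rho))-S(\Delta(\rho))$. By Carath\'eodory's theorem, $d_A^2+1$ states therefore suffice and the maximum exists.

For a computable upper bound, let $\lambda(\cE)$ be the least $\lambda$ such that $M_x\le\lambda M'_x$ for all $x$ and some $\cM'\in\imeas$. This robustness-type quantity is a semidefinite program, and $M'_x=I/d_B$ shows that $\lambda(\cE)\le d_B$.

\begin{theorem}\label{thm:properties}
Every channel $\cE$ satisfies
\begin{equation}\label{eq:order}
 \max\{C(\cE),\Cpr(\cE)\}\le\Cam(\cE)\le\log\lambda(\cE).
\end{equation}
Each of $\Cam(\cE)$ and $\Cpr(\cE)$ vanishes if and only if $\cE\in\dio$. The function $\Cam$ is convex and additive under tensor products, and $\Cam(\cK\circ(\cE\otimes\id)\circ\cL)\le\Cam(\cE)$ for all $\cK,\cL\in\dio$, unital or not.
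\end{theorem}
All proofs are given in the Appendices.

\section{Conversion to measurement-entanglement under free networks}
We begin with the upper bound, which holds for every number of uses.
\begin{theorem}\label{thm:converse}
For every channel $\cE$ and every $\cN\in\net_n(\cE)$,
\begin{equation}
 E_m(\cN)\le C_m(\cN)\le n\,\Cam(\cE).
\end{equation}
\end{theorem}
Our main result is that this bound gives the exact rate.
\begin{theorem}\label{thm:main}
For every channel $\cE$ and every $k\ge2$,
\begin{equation}
 \lim_{n\to\infty}\frac1n\sup_{\cN\in\net_n(\cE)}E_m(\cN)=\Cam(\cE).
\end{equation}
The rate is attained by the CNOT lifts of measurements $\cM_\cE^{\otimes n}\circ\cL_n$ with $\cL_n\in\dio$. For $k=2$, the same rate is obtained if $E_m(\cN)$ is replaced by the distillable entanglement of the following state: each party feeds half of a local maximally entangled state into $\cN$, and both learn the outcome.
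\end{theorem}
The optimal protocols have the form in Eq.~\eqref{eq:KL}, with $\cE^{\otimes n}$ in place of $\cE$. A unital pre-processing would limit them to $C(\cE^{\otimes n})=nC(\cE)$. Hence non-unital pre-processing supplies the whole gain, and adaptivity adds nothing to the rate.

A large value of $E_m$ does not make a measurement close to an ideal one. Let $\ket{f_a}=m^{-1/2}\sum_je^{2\pi iaj/m}\ket{j}$ be the Fourier basis of $\mathbb C^m$, and let $\cG_m$ be the CNOT lift of the measurement in this basis. It is the generalized Bell measurement for $k=2$ and the GHZ measurement for larger $k$. For a rate $r>0$, put $m=\lceil2^{nr}\rceil$ and
\begin{equation}
 \varepsilon_n(r)=\inf_{\cN\in\net_n(\cE)}\tfrac12\Vert\cN-\cG_m\Vert_\diamond ,
\end{equation}
where $\cN$ has the input space and outcome set of $\cG_m$.
\begin{theorem}\label{thm:ghz}
If $r<\Cpr(\cE)$, then $\varepsilon_n(r)\to0$, and parallel protocols suffice. If $r>\Cpr(\cE)$, then there is $\kappa>0$ such that $\varepsilon_n(r)\ge1-2^{-\kappa n}$ for all $n$.
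\end{theorem}
By Theorem~\ref{thm:properties}, every channel outside $\dio$ thus yields Bell and GHZ measurements at a positive rate. The wiretap form of Eq.~\eqref{eq:Cpr} has a simple origin. A free channel may measure its input in any basis, provided that it hides the result from incoherent measurements of its output. The dephasing channel therefore plays the role of an eavesdropper. Strong converses are known for classical wiretap channels~\cite{GW17,TW18}. The converse here must also cover entangled inputs and quantum memory.

We close this section by returning to a single use. Let $\mathbf D$ be any function of two states that does not increase when a channel is applied to both. Define its Choi-state and worst-case versions
\begin{equation}
 \mathbf D_m(\cM\Vert\cN)=\mathbf D(\cM(\Phi)\Vert\cN(\Phi)),\qquad
 \mathbf D_\diamond(\cM\Vert\cN)=\sup_{\omega_{RA}}\mathbf D(\cM(\omega)\Vert\cN(\omega)).
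\end{equation}
For $\bullet\in\{m,\diamond\}$, let $\mathbf C_\bullet(\cM)$ and $\mathbf E_\bullet(\cM)$ be the infima of $\mathbf D_\bullet(\cM\Vert\,\cdot\,)$ over $\imeas$ and over $\mathbf F$, respectively.
\begin{theorem}\label{thm:universal}
For every such $\mathbf D$, every $k\ge2$ and every measurement $\cM$,
\begin{equation}\label{eq:universal}
 \mathbf E_m(\widetilde\cM)=\mathbf C_m(\cM),\qquad \mathbf E_\diamond(\widetilde\cM)=\mathbf C_\diamond(\cM).
\end{equation}
Moreover, $\max_{\cN\in\net_1(\cE)}\mathbf E_\diamond(\cN)=\mathbf C_\diamond(\cM_\cE)$ for every channel $\cE$.
\end{theorem}
For the relative entropy and $k=2$, the first identity is Theorem~4 of Ref.~\cite{KL24}. For the trace norm, $\mathbf C_\diamond(\cM_\cE)$ is the diamond measure of Ref.~\cite{TEZP19}. That measure is therefore the largest distance from the LOCC measurements that one use of $\cE$ can produce.

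\section{Unital conversion versus unrestricted conversion}
The improvement over Eq.~\eqref{eq:KL} is strict for generic channels.
\begin{theorem}\label{thm:generic}
If the elements of $\cM_\cE$ are positive definite and $\sum_x[M_x,\log\Delta(M_x)]\ne0$, then $\Cam(\cE)>C(\cE)$. For any $d_A,d_B\ge2$, this holds for Lebesgue-almost every channel from $A$ to $B$.
\end{theorem}
The next result shows how large the gap can be and evaluates the rates exactly for two families. We write $h$ for the binary entropy.
\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item Let $\cE$ be the qubit unitary $e^{i\theta\sigma_y}$ with $0<\theta\le\pi/4$. Then $C(\cE)=h(\sin^2\theta)$ and
\begin{equation}\label{eq:qubit}
 h\big(\sin^2(\theta+\tfrac{\pi}{12})\big)-h\big(\sin^2\tfrac{\pi}{12}\big)\le\Cpr(\cE)\le\Cam(\cE)\le\log(1+\sin2\theta).
\end{equation}
As $\theta\to0$, both rates are of order $\theta$, whereas $C(\cE)$ is of order $\theta^2\log(1/\theta)$.
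\item For $2\le l\le d$, let $\cE$ be the measurement on $\mathbb C^d$ with elements $M_a=\proj{f_a}$ for $1\le a<l$ and $M_0=I-\sum_{a=1}^{l-1}M_a$. Then
\begin{equation}
 C(\cE)\le\frac ld\log(ed),\qquad \Cpr(\cE)=\Cam(\cE)=\log l ,
\end{equation}
and $\cG_l\in\net_1(\cE)$.
\item Let $\cE$ be the measurement $\{W_g\sigma W_g^\dag/d\}_{g\in\mathbb Z_d^2}$, where $\sigma$ is a state on $\mathbb C^d$ and $W_g$ are the Weyl operators. Then $\Cam(\cE)=C(\cE)=c(\sigma)$. For the qubit state $(\ket0+e^{i\pi/4}\ket1)/\sqrt2$, this value is $1$, while $\Cpr(\cE)=1/2$.
\end{enumerate}
\end{theorem}
Take $l=\lceil d/(\log d)^2\rceil$ in the second family and let $d\to\infty$. The right-hand side of Eq.~\eqref{eq:KL} tends to zero, but one use with non-unital pre-processing yields $E_m\ge\log d-2\log\log d$. For the third family, the plain CNOT construction is optimal among all networks. The examples also show that neither of $C$ and $\Cpr$ dominates the other.

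\section{Conclusion}
We have determined two optimal rates for converting measurement-coherence into measurement-entanglement under arbitrary detection-incoherent networks. The relative entropy of measurement-entanglement grows at the rate $\Cam$, and nearly perfect Bell or GHZ measurements are produced at the rate $\Cpr$. Neither rate requires regularization or depends on the number of parties.

Some questions remain. We have no bound on the dimension of $R$ in Eq.~\eqref{eq:Cam}, so we have not shown that $\Cam$ is computable in general; Eq.~\eqref{eq:order} gives computable bounds on both sides. The measure $E_m$ is evaluated on maximally entangled inputs, and for its worst-case version we have settled only the single-use problem. Finally, our converses apply to networks of free channels. The rates under the larger classes of supermaps in Ref.~\cite{ATP26} may be different.

\appendix
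\section*{Appendices}
Appendix~\ref{app:lift} proves Theorem~\ref{thm:universal}, which is independent of the other results. Appendix~\ref{app:power} gives the coding construction and proves Theorem~\ref{thm:properties}. Appendix~\ref{app:main} proves the remaining theorems. Trace distance means half the trace norm of the difference, and $\psi$ abbreviates $\proj\psi$.

\section{Measurement-entanglement of the CNOT lift}\label{app:lift}
The reduction criterion has been used to bound the entanglement of states~\cite{PVP00,ZHC17}. The next lemma applies it to all elements of a measurement in a way that preserves normalization.
\begin{lemma}\label{lem:dom}
Let $\{F_{x,\bj}\}\in\pptm$ be a measurement on $(\mathbb C^d)^{\otimes k}$, and put
\begin{equation}
 \bar F_x=\frac1{d^{k-1}}\sum_\bj V_\bj^\dag F_{x,\bj}V_\bj,\qquad
 M'_x=\frac1{d^{k-1}}\sum_\bj\Delta\big(\tr_{A_2\cdots A_k}F_{x,\bj}\big).
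\end{equation}
Then $\{M'_x\}\in\imeas$ and $\bar F_x\le M'_x$ for all $x$.
\end{lemma}
\begin{proof}
The operators $M'_x$ are positive and diagonal. They sum to $I$ because $\sum_{x,\bj}F_{x,\bj}=I$.

Let $F\ge0$ have a positive partial transpose across a bipartition $\Sigma:\Sigma^c$, labeled so that $A_1\in\Sigma$. The map $Y\mapsto\tr(Y)I-Y^T$ is completely positive. Applying it to the $\Sigma^c$ part of the partial transpose gives the reduction criterion $F\le(\tr_{\Sigma^c}F)\otimes I_{\Sigma^c}$~\cite{HH99}. Hence
\begin{equation}
 V_\bj^\dag FV_\bj\le V_\bj^\dag\big[(\tr_{\Sigma^c}F)\otimes I_{\Sigma^c}\big]V_\bj\le\Delta(\tr_{A_2\cdots A_k}F).
\end{equation}
For the second inequality, note that the middle operator is diagonal, since different $i$ give orthogonal basis vectors on $\Sigma^c$. Its $i$th entry is one of the non-negative diagonal entries of $\tr_{\Sigma^c}F$ whose sum is $\bra i\tr_{A_2\cdots A_k}F\ket i$. The outer expressions are linear in $F$ and do not depend on $\Sigma$, so the inequality between them extends to PPT mixtures. Taking $F=F_{x,\bj}$ and averaging over $\bj$ proves the claim.
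\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We first prove the upper bounds. The state $\widetilde\cM(\Phi)$ is obtained from $\cM(\Phi)$ by drawing $\bj$ uniformly, recording it, and applying $V_\bj$ to the reference. This channel does not depend on $\cM$, and the lift of an incoherent measurement is incoherent. Data processing gives $\mathbf E_m(\widetilde\cM)\le\mathbf C_m(\cM)$.

Since $\Delta\circ\cK_1=\Delta\circ\cK_1\circ\Delta$, any $\cN\in\net_1(\cE)$ can be written as $\Delta\circ\cK_1\circ(\cM_\cE\otimes\Delta)\circ\cK_0$. Replacing $\cM_\cE$ by any $\cM'\in\imeas$ gives some $\cN'\in\imeas\subseteq\mathbf F$. Treating the memory as part of the reference, we get $\mathbf D_\diamond(\cN\Vert\cN')\le\mathbf D_\diamond(\cM_\cE\Vert\cM')$. Thus $\mathbf E_\diamond(\cN)\le\mathbf C_\diamond(\cM_\cE)$. The lift of $\cM_\cE$ lies in $\net_1(\cE)$, so only the lower bounds in Eq.~\eqref{eq:universal} remain.

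Fix $\cF\in\mathbf F$, and take $\bar F_x$ and $\cM'$ from Lemma~\ref{lem:dom}. For a state $\omega_{RA}$, define
\begin{equation}
 \Omega=\frac1{d^{k-1}}\sum_\bj\proj\bj_J\otimes V_\bj\,\omega_{RA}V_\bj^\dag,\qquad
 \xi=\sum_x\tr_A[(M'_x-\bar F_x)\omega]\otimes\proj x\ge0 ,
\end{equation}
where $V_\bj$ acts on $A$. Measure the $k$ parties of $\Omega$ and call the outcome $(x,\bj')$. Let $\Lambda$ be the channel that compares $\bj'$ with $J$. If they agree, it keeps $R$ and $x$. Otherwise it outputs $\xi/\tr\xi$, or any fixed state if $\xi=0$.

Under $\widetilde\cM$ the labels always agree, and $\Lambda(\widetilde\cM(\Omega))=\cM(\omega)$. Under $\cF$, agreement contributes $\sum_x\tr_A[\bar F_x\omega]\otimes\proj x$, and disagreement has probability $\tr\xi$. Therefore $\Lambda(\cF(\Omega))=\cM'(\omega)$, and
\begin{equation}\label{eq:reduce}
 \mathbf D\big(\widetilde\cM(\Omega)\Vert\cF(\Omega)\big)\ge\mathbf D\big(\cM(\omega)\Vert\cM'(\omega)\big).
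\end{equation}
The measurement $\cM'$ does not depend on $\omega$. Taking the supremum over $\omega$ and then the infimum over $\cF$ gives $\mathbf E_\diamond(\widetilde\cM)\ge\mathbf C_\diamond(\cM)$.

The maximally entangled vector of the $k$ parties and their reference is $d^{-(k-1)/2}\sum_\bj(V_\bj\otimes V_\bj)\ket{\Phi}_{RA}$. The channel on the reference with Kraus operators $\ket\bj_J\otimes V_\bj^\dag$ maps it to the state $\Omega$ for $\omega=\Phi$. Data processing and Eq.~\eqref{eq:reduce} now give $\mathbf E_m(\widetilde\cM)\ge\mathbf C_m(\cM)$.
\end{proof}

\section{Resource theory of the amortized power}\label{app:power}
\subsection{A chain inequality}
Write $\gamma(\omega)=\Gamma(\cI|\omega)$, where $\cI$ measures every system other than $R$. Then $\Cam(\cE)=\sup_\omega\{\gamma(\cE(\omega))-\gamma(\omega)\}$.
\begin{lemma}\label{lem:chain}
If $\cK\in\dio$ acts on the systems other than $R$, then $\gamma(\cK(\omega))\le\gamma(\omega)$. For every channel $\cE$ and state $\omega_{RAT}$,
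\begin{equation}
 \gamma\big((\cE\otimes\id_T)(\omega)\big)\le\gamma(\omega)+\Cam(\cE).
\end{equation}
\end{lemma}
\begin{proof}
We have $\cK^\dag(\proj y)=\sum_zp(y|z)\proj z$ for a conditional distribution $p$. Put $\omega_z=\bra z\omega\ket z$, an operator on $R$. Subadditivity and homogeneity of $c$ give
\begin{equation}
 \gamma(\cK(\omega))=\sum_yc\Big(\sum_zp(y|z)\omega_z\Big)\le\sum_zc(\omega_z)=\gamma(\omega).
\end{equation}
For the second claim, write $\bra t\omega\ket t_T=p_t\,\omega^t_{RA}$ with states $\omega^t$. By homogeneity, the change in $\gamma$ is $\sum_tp_t\{\Gamma(\cM_\cE|\omega^t)-\Gamma(\cI_A|\omega^t)\}$, which is at most $\Cam(\cE)$.
\end{proof}

\subsection{Detection-incoherent channels from classical codes}
Let $\chi(\{p_u,\sigma_u\})=S(\sum_up_u\sigma_u)-\sum_up_uS(\sigma_u)$ be the Holevo quantity. For a measurement $\cM$ on $A$, define the channel
\begin{equation}
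 \widehat\cM(\rho)=\sum_x\proj x_X\otimes\sqrt{M_x}\,\rho\sqrt{M_x}.
\end{equation}
The next lemma is a version of the known duality between coherence and conditional entropy~\cite{Coles12}.
\begin{lemma}\label{lem:dual}
Let $\ket\omega=\sum_u\sqrt{p_u}\ket u_R\ket{\psi_u}_{AQ}$ be a purification of $\omega_{RA}$, with unit vectors $\ket{\psi_u}$. Then
\begin{equation}
 \Gamma(\cM|\omega)=S(p)-\chi\big(\{p_u,\widehat\cM(\psi_u)\}\big)=S(U|XAQ),
\end{equation}
where the conditional entropy refers to $\sum_up_u\proj u_U\otimes\widehat\cM(\psi_u)$.
\end{lemma}
\begin{proof}
Let $\omega_x=\tr_A[M_x\omega_{RA}]$. The marginals of the vector $\sqrt{M_x}\ket\omega$ on $R$ and on $AQ$ have the same non-zero eigenvalues. Hence $\sum_xS(\omega_x)=S(\sum_up_u\widehat\cM(\psi_u))$.

The diagonal entries of $\omega_x$ are $p_u\bra{\psi_u}M_x\ket{\psi_u}$. Also, $\widehat\cM(\psi_u)$ is a direct sum of operators of rank at most one, with traces $\bra{\psi_u}M_x\ket{\psi_u}$. Hence $\sum_xS(\Delta(\omega_x))=S(p)+\sum_up_uS(\widehat\cM(\psi_u))$. Subtracting the two identities proves the claim.
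\end{proof}

We use two standard results.
\begin{itemize}
\item \emph{Random coding}~\cite{Holevo98,SW97}. Let $0<r<\chi(\{p_u,\sigma_u\})$ and $m=\lceil2^{nr}\rceil$. Draw $m$ words $u_1\cdots u_n$ independently from $p^{\otimes n}$. The minimal average error in discriminating the $m$ states $\sigma_{u_1}\otimes\cdots\otimes\sigma_{u_n}$ has expectation tending to zero as $n\to\infty$.
\item \emph{Continuity}~\cite[Lemma~2]{Winter16}. If two states on $UY$ have trace distance $\delta$ and $\dim U=m$, their conditional entropies $S(U|Y)$ differ by at most $2\delta\log m+(1+\delta)h(\frac{\delta}{1+\delta})\le2\delta\log m+2$.
\end{itemize}
By Lemma~\ref{lem:dual}, the objective in Eq.~\eqref{eq:Cam} is a difference of two Holevo quantities, as in private coding~\cite{Devetak05}. The system $Q$ appears in both, much like a symmetric side channel~\cite{SSW08}. In our construction $Q$ is discarded and the decoder is never run. The decoder serves only to adjust the codewords so that they define a free channel.

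\begin{lemma}\label{lem:coding}
Let $\cM$ be a measurement on $A$, let $\omega_{RA}$ be a state, and let $g<\Gamma(\cM|\omega)-\Gamma(\cI_A|\omega)$. For all sufficiently large $n$, there is $\cL_n\in\dio$ with output $A^n$ such that
\begin{equation}
 C_m(\cM^{\otimes n}\circ\cL_n)\ge ng .
\end{equation}
\end{lemma}
\begin{proof}
We may assume $g>0$. Purify $\omega$ as in Lemma~\ref{lem:dual}, and put
\begin{equation}
 \chi_\cI=\chi(\{p_u,\Delta_A(\psi_u)\}),\qquad\chi_\cM=\chi(\{p_u,\widehat\cM(\psi_u)\}).
\end{equation}
The channel $\widehat\cI$ is $\Delta_A$ followed by an isometry. Thus Lemma~\ref{lem:dual} gives $\Gamma(\cM|\omega)-\Gamma(\cI_A|\omega)=\chi_\cI-\chi_\cM$. Choose $r$ with $\chi_\cM+g<r<\chi_\cI$, and let $m=\lceil2^{nr}\rceil$.

\emph{Step 1: the code.} Draw $m$ words independently from $p^{\otimes n}$. Let $\ket{\Psi_a}$, for $a=1,\dots,m$, be the corresponding product vectors on $A^nQ^n$. The states $\Delta_{A^n}(\Psi_a)$ are block diagonal in the basis $\{\ket z\}$ of $A^n$. An optimal measurement for discriminating them can therefore be taken of the form $\{\sum_z\proj z\otimes\Lambda^z_a\}_a$, where $\{\Lambda_a^z\}_a$ is a measurement on $Q^n$ for each $z$.

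Append an $m$-dimensional ancilla in the state $\ket0$ to every $\ket{\Psi_a}$, keeping the notation. By Naimark's theorem, for each $z$ there are mutually orthogonal projectors $\{\Pi^z_a\}_a$ on $Q^n\otimes\mathbb C^m$ with $\bra0\Pi_a^z\ket0=\Lambda_a^z$. Put
\begin{equation}
 \Pi_a=\sum_z\proj z\otimes\Pi_a^z,\qquad \epsilon_a=1-\bra{\Psi_a}\Pi_a\ket{\Psi_a},\qquad\epsilon=\frac1m\sum_a\epsilon_a .
\end{equation}
Then $\epsilon$ is the minimal average error. Since $r<\chi_\cI$, its expectation $\mathbb E\epsilon$ tends to zero.

\emph{Step 2: the free channel.} Enlarge $Q^n\otimes\mathbb C^m$ to a space $Q'$ by adjoining $m$ new orthonormal vectors $\ket{\perp_a}$. Define
\begin{equation}
 \ket{\phi_a}=\Pi_a\ket{\Psi_a}+\sqrt{\epsilon_a}\,\ket{0\cdots0}_{A^n}\ket{\perp_a}_{Q'} .
\end{equation}
These are unit vectors with $\langle\Psi_a|\phi_a\rangle=1-\epsilon_a$. For $a\ne b$ we have $\Pi_a^z\Pi_b^z=0$ and $\langle\perp_a|\perp_b\rangle=0$, so
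\begin{equation}\label{eq:orth}
 \bra{\phi_a}\big(\proj z\otimes I_{Q'}\big)\ket{\phi_b}=0\qquad\text{for every }z .
\end{equation}
Summing over $z$ shows that $W=\sum_a\ket{\phi_a}\bra a$ is an isometry. Let $\cL_n(\rho)=\tr_{Q'}W\rho W^\dag$. Equation~\eqref{eq:orth} says that every $\cL_n^\dag(\proj z)$ is diagonal. Hence $\cL_n\in\dio$ for every choice of the code.

\emph{Step 3: the coherence.} The state $\cL_n(\Phi)$ has the purification $m^{-1/2}\sum_a\ket a\ket{\phi_a}$. By Lemma~\ref{lem:dual}, $C_m(\cM^{\otimes n}\circ\cL_n)=\Gamma(\cM^{\otimes n}|\cL_n(\Phi))$ is the conditional entropy of the label $a$ in
\begin{equation}
 \frac1m\sum_a\proj a\otimes\widehat\cM^{\otimes n}(\phi_a).
\end{equation}
Replacing every $\phi_a$ by $\Psi_a$ changes this state by a trace distance of at most $\frac1m\sum_a\sqrt{1-(1-\epsilon_a)^2}\le\sqrt{2\epsilon}$. The continuity bound gives
\begin{equation}
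 C_m(\cM^{\otimes n}\circ\cL_n)\ge\log m-\chi\big(\{\tfrac1m,\widehat\cM^{\otimes n}(\Psi_a)\}\big)-2\sqrt{2\epsilon}\,\log m-2 .
\end{equation}
We now average over the code; the pure ancilla does not affect any entropy. By concavity, the entropy of $\frac1m\sum_a\widehat\cM^{\otimes n}(\Psi_a)$ has expectation at most $nS(\sum_up_u\widehat\cM(\psi_u))$. The entropy of each $\widehat\cM^{\otimes n}(\Psi_a)$ has expectation $n\sum_up_uS(\widehat\cM(\psi_u))$. The expected Holevo quantity is therefore at most $n\chi_\cM$, and
\begin{equation}
 \mathbb E\,C_m(\cM^{\otimes n}\circ\cL_n)\ge\big(1-2\sqrt{2\,\mathbb E\epsilon}\big)\log m-n\chi_\cM-2=n(r-\chi_\cM)-o(n).
\end{equation}
Since $r-\chi_\cM>g$, some code has the required property once $n$ is large.
\end{proof}
The change of dimension in $\cL_n$ is inessential. The free channel $\rho\mapsto\proj0\otimes\cL_n(\tr_{A^n}\rho)$ maps $\mathbb C^m\otimes A^n$ to itself. When followed by $\cI\otimes\cM^{\otimes n}$, it gives the same value of $C_m$.

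\subsection{Properties of the powers}
\begin{proof}[Proof of Theorem~\ref{thm:properties}]
The state $\omega=\Phi$ gives $\Cam\ge C$. For an ensemble of $m$ states, take $\omega=\sum_up_u\proj{f_u}_R\otimes\rho_u$. Every mixture of Fourier basis states has a uniform diagonal. Hence $\Gamma(\cM_\cE|\omega)=\log m-S(U|X)$ and $\Gamma(\cI_A|\omega)=\log m-S(U|Z)$. Their difference is $I(U\!:\!X)-I(U\!:\!Z)$, so $\Cam\ge\Cpr$.

Suppose $M_x\le\lambda M'_x$ with $\cM'\in\imeas$, and let $\cL\in\dio$. The measurement $(\cM')^{\otimes n}\circ\cL$ is incoherent, and $\cM_\cE^{\otimes n}(\cL(\Phi))\le\lambda^n(\cM')^{\otimes n}(\cL(\Phi))$. Operator monotonicity of the logarithm gives $C_m(\cM_\cE^{\otimes n}\circ\cL)\le n\log\lambda$. Lemma~\ref{lem:coding} then implies $\Cam(\cE)\le\log\lambda$.

Both powers are non-negative. If $\cE\in\dio$, then $\lambda(\cE)=1$ and both vanish. Otherwise $\bra jM_x\ket{j'}\ne0$ for some $x$ and $j\ne j'$. For a suitable phase $\varphi$, the two states $(\ket j\pm e^{i\varphi}\ket{j'})/\sqrt2$ give different probabilities for $x$, although they have the same diagonal. Their uniform ensemble shows that $\Cam\ge\Cpr>0$.

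Convexity of $\Cam$ follows from that of $c$. Repeated use of Lemma~\ref{lem:chain} gives monotonicity and $\Cam(\cE_1\otimes\cE_2)\le\Cam(\cE_1)+\Cam(\cE_2)$. For the reverse inequality, restrict Eq.~\eqref{eq:Cam} to product states and use the additivity of $c$ on product states.
\end{proof}

\section{Main results}\label{app:main}
\subsection{Optimal conversion to measurement-entanglement}
\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The inclusion $\imeas\subseteq\mathbf F$ gives $E_m(\cN)\le C_m(\cN)$. Feed half of $\Phi$ into the network in Eq.~\eqref{eq:net}. Initially $\gamma=0$. By Lemma~\ref{lem:chain}, no $\cK_t$ increases $\gamma$, and each use of $\cE$ increases it by at most $\Cam(\cE)$. Its final value is $\Gamma(\cN|\Phi)=C_m(\cN)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g<\Cam(\cE)$. For all large $n$, Lemma~\ref{lem:coding} provides $\cL_n\in\dio$ such that $\cM_n=\cM_\cE^{\otimes n}\circ\cL_n$ satisfies $C_m(\cM_n)\ge ng$. The lift $\widetilde\cM_n$ belongs to $\net_n(\cE)$: take $\cK_0=\cL_n\circ\mathcal U^\dag_{\mathrm{CNOT}}$, and let the other $\cK_t$ reorder the subsystems. Theorem~\ref{thm:universal} for the relative entropy gives $E_m(\widetilde\cM_n)=C_m(\cM_n)\ge ng$. Together with Theorem~\ref{thm:converse}, this proves the limit.

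For the last statement, let $\cN=\{N_y\}$ act on $A_1A_2$. The parties obtain the state
\begin{equation}
 \rho_\cN=\frac1{d_{A_1}d_{A_2}}\sum_yN_y^T\otimes\proj y\otimes\proj y .
\end{equation}
The separable state $\Delta(\rho_\cN)$ satisfies $D(\rho_\cN\Vert\Delta(\rho_\cN))=C_m(\cN)$. Distillable entanglement is at most the relative entropy of entanglement~\cite{Rains99}, so it is at most $n\Cam(\cE)$.

Now let $\cN$ be the lift of a measurement $\cM$ on $\mathbb C^d$. Each marginal of $V_\bj M_xV_\bj^\dag$ is a permuted copy of $\Delta(M_x)$. The coherent information of $\rho_\cN$ is therefore $d^{-2}\sum_{x,\bj}c(M_x)=C_m(\cM)$. By the hashing inequality~\cite{DW05}, distillable entanglement is at least the coherent information. Taking $\cM=\cM_n$ completes the proof.
\end{proof}

\subsection{Optimal conversion to Bell and GHZ measurements}
We use the classical wiretap coding theorem with strong secrecy~\cite{CK78,Hayashi06}. Consider memoryless channels $U\to X$ and $U\to Z$ on finite alphabets, and an input distribution with $0<r<I(U\!:\!X)-I(U\!:\!Z)$. Then there are stochastic encoders of $\lceil2^{nr}\rceil$ messages into $U^n$, decoders on $X^n$, distributions $q$ on $Z^n$, and numbers $\delta_n\to0$ with the following property. For every message, the decoding error is at most $\delta_n$, and the distribution of $Z^n$ is within total variation distance $\delta_n$ of $q$. (The version for every message follows from the averaged version by discarding half of the messages.)

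\begin{proof}[Proof of Theorem~\ref{thm:ghz}, direct part]
Let $r<\Cpr(\cE)$, and apply the wiretap theorem to an optimal ensemble. Encoding a message $a$ and preparing $\rho_{u_1}\otimes\cdots\otimes\rho_{u_n}$ gives a state $\sigma_a$ on $A^n$. Its diagonal $q_a$ is within $\delta_n$ of $q$.

We first make the secrecy exact. Write a purification of $\sigma_a$ as $\sum_z\sqrt{q_a(z)}\ket z\ket{e_{a,z}}$ with unit vectors $\ket{e_{a,z}}$. Let $\sigma'_a$ be the marginal on $A^n$ of $\sum_z\sqrt{q(z)}\ket z\ket{e_{a,z}}$. Its diagonal is exactly $q$. The two purifications have overlap $\sum_z\sqrt{q_a(z)q(z)}\ge1-\delta_n$, so $\sigma'_a$ is within trace distance $\sqrt{2\delta_n}$ of $\sigma_a$.

Define $\cL(\rho)=\sum_a\bra{f_a}\rho\ket{f_a}\,\sigma'_a$. Then $\cL^\dag(\proj z)=q(z)I$, so $\cL\in\dio$. Apply $\cL$, then $\cM_\cE^{\otimes n}$, then the classical decoder. The result is the Fourier measurement followed by a classical channel that alters each outcome with probability at most $\delta_n+\sqrt{2\delta_n}$. Its CNOT lift belongs to $\net_n(\cE)$, and lifting does not increase the diamond distance. Hence $\varepsilon_n(r)\le\delta_n+\sqrt{2\delta_n}\to0$.
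\end{proof}

The converse adapts Arimoto's R\'enyi method~\cite{Arimoto73} to an amortized quantity. For $\alpha>1$ and $s=1-1/\alpha$, Sibson's mutual information is
\begin{equation}
 I_\alpha(U\!:\!X)=\frac1s\log\sum_x\Big(\sum_up_u\,p(x|u)^\alpha\Big)^{1/\alpha}.
\end{equation}
It is non-decreasing in $\alpha$ and tends to $I(U\!:\!X)$ as $\alpha\downarrow1$~\cite{Verdu15}. Let $P_\alpha$ be the supremum of $I_\alpha(U\!:\!X)-I_\alpha(U\!:\!Z)$ over all finite ensembles on $A$, with $X$ and $Z$ as in Eq.~\eqref{eq:Cpr}.
\begin{lemma}\label{lem:limit}
$\limsup_{\alpha\downarrow1}P_\alpha\le\Cpr(\cE)$.
\end{lemma}
\begin{proof}
For fixed $\alpha$, the objective depends only on the $d_A+d_B$ averages $\sum_up_up(x|u)^\alpha$ and $\sum_up_up(z|u)^\alpha$. By Carath\'eodory's theorem, we may restrict to ensembles of $d_A+d_B+1$ states. These form a compact set that does not depend on $\alpha$. On this set, the continuous functions $I_\alpha(U\!:\!X)$ decrease to the continuous function $I(U\!:\!X)$ as $\alpha\downarrow1$. The convergence is uniform by Dini's theorem. Since $I_\alpha(U\!:\!Z)\ge I(U\!:\!Z)$, the claim follows.
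\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ghz}, strong converse]
For a finite family $\tau=(\tau_u)_u$ of positive operators on one system, define
\begin{equation}
 \Theta(\tau)=\sum_z\Big(\sum_u\bra z\tau_u\ket z^\alpha\Big)^{1/\alpha}.
\end{equation}
Channels act on a family member by member. A $\dio$ channel transforms all the diagonals by one stochastic matrix. It therefore does not increase $\Theta$, by the triangle inequality for the $\alpha$-norm.

For a non-zero family on $A$, write $\tau_u=w_u\rho_u$ with states $\rho_u$, and set $p_u=w_u^\alpha/\Vert w\Vert_\alpha^\alpha$. For the ensemble $\{p_u,\rho_u\}$,
\begin{equation}
 \Theta(\cE(\tau))=\Vert w\Vert_\alpha\,2^{sI_\alpha(U:X)}\le2^{sP_\alpha}\Vert w\Vert_\alpha\,2^{sI_\alpha(U:Z)}=2^{sP_\alpha}\,\Theta(\tau).
\end{equation}
For a family on $AT$, apply this to each family $(\bra t\tau_u\ket t_T)_u$ and sum over $t$. This shows that $\cE\otimes\id_T$ also multiplies $\Theta$ by at most $2^{sP_\alpha}$. Consequently $\Theta(\cN(\tau))\le2^{nsP_\alpha}\Theta(\tau)$ for every $\cN\in\net_n(\cE)$.

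Take the $m$ states $\tau_a=V_{\mathbf0}\proj{f_a}V_{\mathbf0}^\dag$. They have the same diagonal, so $\Theta(\tau)=m^{1/\alpha}$. On the input $\tau_a$, the measurement $\cG_m$ gives the outcome $(a,\mathbf0)$ with certainty. Thus
\begin{equation}
 1-\tfrac12\Vert\cN-\cG_m\Vert_\diamond\le\frac1m\sum_a\tr(N_{a,\mathbf0}\,\tau_a)\le\frac{\Theta(\cN(\tau))}m\le m^{-s}2^{nsP_\alpha}\le2^{-ns(r-P_\alpha)}.
\end{equation}
If $r>\Cpr(\cE)$, Lemma~\ref{lem:limit} provides $\alpha>1$ with $P_\alpha<r$. Set $\kappa=s(r-P_\alpha)$.
\end{proof}

\subsection{Comparison with the measurement-cohering power}
\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $K=\sum_x[M_x,\log\Delta(M_x)]$. The operator $H=-iK$ is Hermitian and non-zero. Put $\omega_t=e^{-itH}\Phi e^{itH}$, with $H$ acting on $A$.

The quantity $\Gamma(\cI_A|\omega_t)$ is the average over $z$ of the Shannon entropy of $(|\bra ze^{-itH}\ket j|^2)_j$. These probabilities are $\delta_{zj}+O(t^2)$. Hence $\Gamma(\cI_A|\omega_t)=O(t^2\log(1/t))=o(t)$ as $t\downarrow0$. On the other hand,
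\begin{equation}
 \Gamma(\cM_\cE|\omega_t)=\frac1{d_A}\sum_x\big\{S\big(\Delta(e^{itH}M_xe^{-itH})\big)-S(M_x)\big\}
\end{equation}
equals $C(\cE)$ at $t=0$. Its derivative there is
\begin{equation}
 -\frac1{d_A}\sum_x\tr\big(i[H,M_x]\log\Delta(M_x)\big)=-\frac i{d_A}\tr(HK)=\frac{\tr H^2}{d_A}>0 .
\end{equation}
Using $\omega_t$ with small $t>0$ in Eq.~\eqref{eq:Cam} gives $\Cam(\cE)>C(\cE)$.

Channels with a positive definite Choi matrix form a convex, relatively open set of full measure among all channels. On this set every $M_x$ is positive definite and $K$ is real-analytic. Its zero set therefore has measure zero unless $K$ vanishes identically. To exclude this, take the measurement channel with
\begin{equation}
 M_0=\begin{pmatrix}2/3&1/6\\1/6&1/3\end{pmatrix}\oplus\tfrac12I_{d_A-2},\qquad M_x=\frac{I-M_0}{d_B-1}\quad(1\le x<d_B).
\end{equation}
Its Choi matrix is positive definite, and $\bra0K\ket1=\frac16\log\frac12-\frac16\log2\ne0$.
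\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
1. The measurement $\cM_\cE$ is in the real basis at angle $\theta$ to the incoherent basis, so $C(\cE)=h(\sin^2\theta)$. Use the uniform ensemble on the real basis at angle $\theta+\pi/12$. Then $U\to X$ and $U\to Z$ are binary symmetric channels with error probabilities $\sin^2\frac\pi{12}$ and $\sin^2(\theta+\frac\pi{12})$. This gives the lower bound in Eq.~\eqref{eq:qubit}, which equals $\theta\log(2+\sqrt3)+O(\theta^2)$.

For the upper bound, $M_x\le\Delta(M_x)+\frac12\sin(2\theta)I$ for $x=0,1$. The right-hand sides are diagonal and sum to $(1+\sin2\theta)I$. Hence $\lambda(\cE)\le1+\sin2\theta$.

2. A projector onto $t$ Fourier vectors has diagonal $(t/d)I$, so $c$ takes the value $t\log(d/t)$ on it. Therefore
\begin{equation}
 C(\cE)=\frac{l-1}d\log d+\frac{d-l+1}d\log\frac d{d-l+1}\le\frac{l-1}d\log(ed).
\end{equation}
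The states $f_0,\dots,f_{l-1}$ on $\mathbb C^d$ have the same diagonal and are perfectly distinguished by $\cE$. Thus $\log l\le\Cpr(\cE)\le\Cam(\cE)\le\log d_B=\log l$. Let $\cL$ measure $\mathbb C^l$ in its Fourier basis and, on outcome $a$, prepare $f_a$ on $\mathbb C^d$. Then $\cL\in\dio$, and $\cE\circ\cL$ is the Fourier measurement on $\mathbb C^l$. Its lift is $\cG_l$.

3. Denote the measurement by $\cM_\sigma$. Each $W_g$ permutes the incoherent basis up to phases. Hence $C(\cE)=c(\sigma)$ and $\cM_{\Delta(\sigma)}\in\imeas$. The identity
\begin{equation}
 \tfrac1d\tr(W_g\sigma W_g^\dag\rho)=\tr\big[(W_g\otimes I)\Phi(W_g\otimes I)^\dag(\rho\otimes\sigma^T)\big]
\end{equation}
shows that $\cM_\sigma$ is a Bell measurement on the input and a copy of $\sigma^T$. For fixed $\cL\in\dio$, the state $\cM_\sigma^{\otimes n}(\cL(\Phi))$ is thus the image of $(\sigma^T)^{\otimes n}$ under a channel that does not depend on $\sigma$. Data processing gives
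\begin{equation}
 C_m(\cM_\sigma^{\otimes n}\circ\cL)\le D_m\big(\cM_\sigma^{\otimes n}\circ\cL\,\big\Vert\,\cM_{\Delta(\sigma)}^{\otimes n}\circ\cL\big)\le nD(\sigma\Vert\Delta(\sigma))=n\,c(\sigma).
\end{equation}
Lemma~\ref{lem:coding} implies $\Cam(\cE)\le c(\sigma)$, and Eq.~\eqref{eq:order} gives equality.

For the stated qubit state, $c(\sigma)=1$. The measurement chooses one of two mutually unbiased bases uniformly at random and reports both the basis and the result. For every input, the outcome entropies of two such qubit bases sum to at least $1$~\cite{MU88}. Hence $S(X|U)\ge3/2$ and $I(U\!:\!X)\le1/2$ for every ensemble. The uniform ensemble on either of the two bases has $I(U\!:\!X)=1/2$ and $I(U\!:\!Z)=0$. Thus $\Cpr(\cE)=1/2$.
\end{proof}

\end{document}
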